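\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\P{{\mathbf{P}}}
\def\PCP{{\mathbf{PCP}}}
\def\KPCP{{\mathbf{KPCP}}}
\def\GPCP{{\mathbf{GPCP}}}
\def\UT{{\mathrm{UT}}}
\def\MZ{{\mathbb{Z}}}
\def\MQ{{\mathbb{Q}}}

\title{The Post correspondence problem in nilpotent groups as a rank computation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Myasnikov, Nikolaev and Ushakov that the Post correspondence problem $\PCP_n$ in a finitely generated nilpotent group has a polynomial time solution. After taking logarithms, the problem amounts to the rank of one rational matrix of fixed size and a fixed number of equality tests. There is no induction on the nilpotency class, and no subgroups are computed. The method allows torsion and applies to both notions of a non-trivial solution that are in use. We also give brief proofs of the two companion results: undecidability of the non-homogeneous problem $\GPCP_n$ in groups with a non-abelian free subgroup, and uniform polynomial time computation of equalizers in nilpotent groups of bounded class.
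\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

In this paper we return to the main results of Myasnikov, Nikolaev and Ushakov \cite{MNU}, who carried the Post correspondence problem over from free monoids to groups. Given tuples $g$ and $h$ of $n$ elements of a group $G$, one looks for a non-trivial word $w$ with $w(g)=w(h)$. Their principal positive result \cite[Theorem 5.8]{MNU} says that this problem, $\PCP_n(G)$, is in $\P$ whenever $G$ is finitely generated nilpotent. For free groups, in contrast, they proved that a non-homogeneous version $\GPCP_n$ is undecidable, and a recent preprint of Carvalho \cite{Carvalho} establishes undecidability of $\PCP$ itself. Our purpose is to give a direct reason why the nilpotent case is easy: in logarithmic coordinates the equation $w(g)=w(h)$ is linear in the unknown $w$.

\subsection{Equalizers in nilpotent groups}

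The words with $w(g)=w(h)$ form the equalizer of two homomorphisms. The known approach, in \cite{MNU} and earlier, for endomorphisms, in Roman'kov and Ventura \cite{RV}, constructs generators of this subgroup along a central series of $G$. Each step passes to the kernel of a map into an abelian section of $G$. To get polynomial time one needs presentations of these sections, Smith normal forms, and control of the size of the intermediate generators. General tools for such computations were later developed in \cite{MMNV,MW}.

It then remains to decide whether some generator is a non-trivial solution. Ciobanu, Levine and Logan \cite{CLL} noticed that \cite{MNU} uses two different conditions here. The definition asks that $w$ is not an identity of $G$, whereas the proof of Theorem 5.8 tests whether $w(g)\neq 1$. They call the resulting problems {\em verbal} and {\em kernel-based}. With an additional algorithm that recognizes identities, they prove decidability of the verbal problem for torsion-free nilpotent groups \cite[Theorem 6.2]{CLL}, and they leave the case with torsion untreated.

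\subsection{Results}

Our main contribution is the proof of Theorem \ref{th:main}, which is \cite[Theorem 5.8]{MNU} as stated there, with torsion allowed. We show that there are words $b_1,\ldots,b_r$ and $t_1,\ldots,t_s$, depending only on $G$ and $n$, such that an instance $(g,h)$ has a solution if and only if the matrices
\[
\log b_j(g)-\log b_j(h),\qquad j=1,\ldots,r,
\]
are linearly dependent, or $t_i(g)=t_i(h)$ for some $i$. None of the computations listed above is needed. In their place we use the textbook description of nilpotent groups by unitriangular matrices. It is applied only to obtain constants and to justify the test, so no effective version of it is required. The same linear equations, together with fixed congruence conditions, solve the kernel-based problem (Theorem \ref{th:kernel}).

Logarithms have long been used in algorithms for nilpotent groups, notably by Grunewald and Segal \cite{GS}. The idea closest to ours comes from Nielsen coincidence theory, where the coincidences of two maps between nilmanifolds of equal dimension are governed by the determinant of the difference of the induced linear maps; see \cite{Goncalves,McCord,KL}. Lemma \ref{le:linear} is a form of this principle that allows torsion and unequal dimensions.

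Sections \ref{se:GPCP} and \ref{se:uniform} cover the companion results of \cite{MNU} and are not used in the proof of the main theorem. In Section \ref{se:GPCP} we prove undecidability of $\GPCP_n$. The reduction is that of \cite{MNU}; recognizing it as Mihailova's construction \cite{Mihailova} cuts the verification to a few lines. In Section \ref{se:uniform} we compute equalizers when the groups are part of the input \cite[Theorems 5.6 and 5.7]{MNU}. There we keep the layer-by-layer scheme of \cite{RV,MNU}, but we first turn the relators into pairs, so that neither torsion nor presentations of subgroups appear.

\section{Post correspondence problems}
\label{se:PCP}

\subsection{The problems}

Let $G$ be a group with a finite generating set $A$. Elements of $G$ are given as words in $A^{\pm1}$. By $F_n$ we denote the free group on $x_1,\ldots,x_n$, and by $w(g)$ the value of $w\in F_n$ on a tuple $g\in G^n$. A word is an {\em identity} of $G$ if all its values are trivial. In each problem below the input includes pairs $(g_1,h_1),\ldots,(g_n,h_n)$ of elements of $G$, which we collect into tuples $g,h\in G^n$.

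\medskip
\noindent{\bf The Post correspondence problem $\PCP(G)$:}
Decide whether $w(g)=w(h)$ for some $w\in F_n$ that is not an identity of $G$.

\medskip
\noindent{\bf The kernel-based problem $\KPCP(G)$:}
Decide whether $w(g)=w(h)\ne1$ for some $w\in F_n$.

\medskip
\noindent{\bf The general problem $\GPCP(G)$:}
Given also a constant $u\in G$, decide whether $u\,w(g)=w(h)$ for some $w\in F_n$.

\medskip
A subscript $n$ restricts a problem to instances with at most $n$ pairs. In \cite{MNU} the general problem may have constants on both sides of $w(g)$ and $w(h)$; for undecidability it suffices to treat the special case above.

\subsection{$\PCP_n$ and equalizers}
\label{se:equalizers}

The {\em equalizer} of homomorphisms $\phi,\psi:H\to G$ is the subgroup
\[
E(\phi,\psi)=\{w\in H\mid \phi(w)=\psi(w)\}.
\]
Let $F_{G,n}$ be the quotient of $F_n$ by the normal subgroup of identities of $G$. If $G$ is nilpotent, then so is $F_{G,n}$. An instance $(g,h)$ defines homomorphisms $\phi,\psi:F_{G,n}\to G$ by $\phi(w)=w(g)$ and $\psi(w)=w(h)$. In these terms $\PCP$ asks whether $E(\phi,\psi)\neq1$, and $\KPCP$ asks whether $\phi(E(\phi,\psi))\ne1$.

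\section{The word problem in quotients and $\GPCP$}
\label{se:GPCP}

We write $\langle R\rangle_G$ for the normal closure of $R$ in $G$.

\begin{proposition}\label{pr:Mihailova}
Let $R$ be a finite subset of $G$. The instance of $\GPCP(G)$ with pairs $(a,a)$, $a\in A$, and $(r,1)$, $r\in R$, and with constant $u$, has a solution if and only if $u\in\langle R\rangle_G$.
\end{proposition}

\begin{proof}
The elements $(w(g),w(h))$ form the subgroup $K\le G\times G$ generated by the given pairs. The two coordinates of any element of $K$ agree modulo $\langle R\rangle_G$, so a solution forces $u\in\langle R\rangle_G$. Conversely, $K$ contains the diagonal, hence all conjugates of the pairs $(r,1)$. So if $u\in\langle R\rangle_G$, then $(u^{-1},1)\in K$, which gives a solution.
\end{proof}

\begin{corollary}
If $G$ has a non-abelian free subgroup, then $\GPCP_n(G)$ is undecidable for every $n\ge14$.
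\end{corollary}

\begin{proof}
Borisov \cite{Borisov} constructed a finitely presented group with $12$ relators and undecidable word problem. By \cite{HNN} it embeds in a group with $2$ generators and $12$ relators. Proposition \ref{pr:Mihailova} reduces the word problem of the latter group to $\GPCP_{14}(F_2)$. An embedding $F_2\to G$ does not change the set of solutions of an instance.
\end{proof}

The bound in \cite{MNU} is $32$. Starting from the $9$-relator group of the recent preprint \cite{KLR}, the proof above gives $11$ in place of $14$.

\section{$\PCP$ in nilpotent groups}
\label{se:nilpotent}

\subsection{Logarithms}

Let $\UT_d(\MZ)$ be the group of upper unitriangular integer $d\times d$ matrices. The logarithm of a unitriangular matrix is the finite sum
\[
\log x=\sum_{k=1}^{d-1}\frac{(-1)^{k-1}}{k}(x-I)^k .
\]
It is inverted by the exponential, also a finite sum, and $\log x^k=k\log x$. A {\em lattice} in a finite-dimensional rational vector space is the $\MZ$-span of a basis. We use two classical facts. The first is due to Hirsch and Jennings \cite[Chapters 1 and 5]{Segal}, the second to Mal'cev and Moore \cite[Chapter 6]{Segal}, \cite{Moore}.

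\begin{itemize}
\item[(A)] In a finitely generated nilpotent group $\Gamma$ the elements of finite order form a finite subgroup $T(\Gamma)$, which is the kernel of a homomorphism $\rho_\Gamma:\Gamma\to\UT_d(\MZ)$ for some $d$. Also, $\Gamma$ has a torsion-free normal subgroup of finite index.
\item[(B)] Let $U$ be a subgroup of $\UT_d(\MZ)$ and $L$ the $\MQ$-span of $\log U$. Then $\exp L$ is a group and $\log U$ contains a lattice of $L$. In particular, every vector of $L$ has a positive integer multiple in $\log U$.
\end{itemize}

Of (B), only the last sentence is needed for the main theorem.

From now on $H$ and $G$ are finitely generated nilpotent groups. For $\Gamma=H,G$ fix $\rho_\Gamma$ as in (A), abbreviate $\log\rho_\Gamma(x)$ to $\log x$, and let $L(\Gamma)$ be the $\MQ$-span of $\log\Gamma$. Thus $\log x=0$ exactly when $x$ has finite order. Fix also a torsion-free normal subgroup $G_0$ of finite index in $G$. Since $G_0\cap T(G)=1$, for $x,y\in G$ we have
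\begin{equation}\label{eq:equal}
x=y\iff \log x=\log y\ \text{ and }\ xG_0=yG_0 .
\end{equation}

\begin{lemma}\label{le:induced}
For every homomorphism $\phi:H\to G$ there is a linear map $\phi_*:L(H)\to L(G)$ with $\phi_*(\log w)=\log\phi(w)$ for all $w\in H$.
\end{lemma}

\begin{proof}
This is well known; we derive it from (B). Let $L$ be the span of the pairs $(\log w,\log\phi(w))$, $w\in H$. By (B) for the group of block diagonal matrices $(\rho_H(w),\rho_G(\phi(w)))$, every vector of $L$ has a positive multiple which is such a pair. If $\log w=0$, then $w$ and hence $\phi(w)$ have finite order, so $\log\phi(w)=0$. Therefore $L$ contains no vector $(0,v)$ with $v\neq0$, that is, $L$ is the graph of a linear map.
\end{proof}

\subsection{The rank test}

For homomorphisms $\phi,\psi:H\to G$ put
\[
E=E(\phi,\psi),\qquad V=\ker(\phi_*-\psi_*)\subseteq L(H).
\]
By (\ref{eq:equal}), for $w\in H$ we have
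\begin{equation}\label{eq:E}
w\in E\iff \log w\in V\ \text{ and }\ \phi(w)G_0=\psi(w)G_0 .
\end{equation}

\begin{lemma}\label{le:linear}
The space $V$ is the $\MQ$-span of $\log E$.
\end{lemma}

\begin{proof}
By (\ref{eq:E}), $\log E\subseteq V$. Let $v\in V$. By (B), $kv=\log w$ for some $w\in H$ and $k\geq1$. Put $m=|G:G_0|$. Then $\log w^m=mkv\in V$, and both $\phi(w^m)$ and $\psi(w^m)$ lie in $G_0$. So $w^m\in E$ by (\ref{eq:E}).
\end{proof}

\begin{theorem}\label{th:main}
For every finitely generated nilpotent group $G$ and every $n$, the problem $\PCP_n(G)$ is in $\P$.
\end{theorem}

\begin{proof}
It suffices to treat instances with exactly $n$ pairs. Let $H=F_{G,n}$. Fix words $b_1,\ldots,b_r$ whose logarithms form a basis of $L(H)$, and words $t_1,\ldots,t_s$ that list the non-trivial elements of $T(H)$. These words do not depend on the instance.

Let $\phi,\psi:H\to G$ correspond to an instance $(g,h)$ as in Section \ref{se:equalizers}. We have to decide whether $E\ne1$. By Lemma \ref{le:linear}, $E$ has an element of infinite order if and only if $V\neq0$, that is, if and only if
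\begin{itemize}
\item[1)] the matrices $\log b_j(g)-\log b_j(h)$, $j=1,\ldots,r$, are linearly dependent.
\end{itemize}
It has a non-trivial element of finite order if and only if
\begin{itemize}
\item[2)] $t_i(g)=t_i(h)$ for some $i$.
\end{itemize}

If the instance has length $\ell$, then $b_j(g)$, $b_j(h)$, $t_i(g)$, $t_i(h)$ are words of length $O(\ell)$ in $A^{\pm1}$. Their images under $\rho_G$ are products of $O(\ell)$ matrices from a fixed finite list, so they and their logarithms have entries of $O(\ell)$ bits and are computable in polynomial time. Now 1) is decided by the rank of a rational matrix of fixed size, and 2) is decided by (\ref{eq:equal}), using the multiplication table of $G/G_0$.
\end{proof}

For example, let $G=\UT_3(\MZ)$ and $n=2$. Then $H\cong G$, there are no words $t_i$, and the words $b_j$ are $x_1,x_2,[x_1,x_2]$. If $P$ and $Q$ are the $2\times2$ matrices of $\phi$ and $\psi$ on the abelianizations, then the test reads $\det(P-Q)\cdot(\det P-\det Q)=0$.

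\begin{remark}
It follows that $\PCP(G)\in\P$ with no bound on the number of pairs, because for large $n$ the answer does not depend on the instance. If $G$ is infinite, it has an element of infinite order. Sending one $x_i$ to this element and the others to $1$, we see from Lemma \ref{le:induced} that the $\log x_i$ are linearly independent. So $V\ne0$ as soon as $n>\dim L(G)$. If $G\neq1$ is finite and $n>|G|^2$, then two pairs coincide and some $x_ix_j^{-1}$ is a solution. If $G=1$, there are no solutions.
\end{remark}

\subsection{The kernel-based problem}

For $\KPCP$ we also need to know which cosets of a finite index subgroup meet $E$. In logarithmic coordinates such a coset is described by congruences. The matrices in $\log H$ have bounded denominators, so their $\MZ$-span is a lattice. We use a basis of this lattice to identify $L(H)$ with $\MQ^r$, so that $\log H\subseteq\MZ^r$. The next lemma is a standard consequence of (B); compare \cite{Moore}.

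\begin{lemma}\label{le:periodic}
Let $H_0$ be a normal subgroup of finite index in $H$. There is $M\ge1$ such that for every $u\in H$ the set $\log(uH_0)$ is a union of cosets of $M\MZ^r$ in $\MZ^r$.
\end{lemma}

\begin{proof}
Since $\log H_0\supseteq|H:H_0|\log H$, by (B) we have $\log H_0\supseteq q\MZ^r$ for some $q\ge1$. Again by (B), the formula
\[
p(v,z)=\log\bigl(\exp(-v)\exp(v+z)\bigr)
\]
defines a polynomial map $\MQ^r\times\MQ^r\to\MQ^r$. Let $M$ be $q$ times a common denominator of its coefficients. Take $v=\log w$ with $w\in uH_0$, and $z\in M\MZ^r$. As $p$ vanishes identically for $z=0$, each of its monomials involves a coordinate of $z$, so $p(v,z)\in q\MZ^r$. Hence $p(v,z)=\log w'$ for some $w'\in H_0$, and $v+z=\log(ww')\in\log(uH_0)$.
\end{proof}

\begin{theorem}\label{th:kernel}
For every finitely generated nilpotent group $G$ and every $n$, the problem $\KPCP_n(G)$ is in $\P$.
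\end{theorem}

\begin{proof}
Let $H=F_{G,n}$, and compute $\phi_*$ and $\psi_*$ from the values of the words $b_j$ as above. By (\ref{eq:equal}), we look for $w\in E$ with $\log\phi(w)\neq0$ or $\phi(w)\notin G_0$. By Lemma \ref{le:linear}, an element of the first kind exists if and only if $\phi_*(V)\neq0$, which is again a rank condition.

Let $H_0$ be the intersection of the kernels of the finitely many homomorphisms $H\to G/G_0$. It has finite index and does not depend on the instance. The cosets $\phi(w)G_0$ and $\psi(w)G_0$ are determined by $wH_0$. So by (\ref{eq:E}) an element of the second kind exists if and only if, for some $u$ in a fixed transversal of $H_0$,
\[
\phi(u)G_0=\psi(u)G_0\ne G_0\quad\text{and}\quad V\cap\log(uH_0)\neq\varnothing .
\]
By Lemma \ref{le:periodic}, $\log(uH_0)$ is a fixed finite union of sets $v+M\MZ^r$. Such a set meets $V$ if and only if the linear system $(\phi_*-\psi_*)(v+Mz)=0$ has an integer solution $z$. This is decidable in polynomial time \cite{KB}.
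\end{proof}

\section{Equalizers when the groups are part of the input}
\label{se:uniform}

In this section only a bound $c$ on the nilpotency class is fixed. Elements are written as {\em expressions}, built from letters by taking products and integer powers, with exponents in binary. Some such convention is necessary already for abelian groups, as the system $z_{i+1}=2z_i$ shows. An expression of size $\sigma$ expands to a word of length at most $2^\sigma$.

Let $N(A)$ be the free nilpotent group of class $c$ on $A$. Consider the ring of non-commutative integer polynomials in $A$ modulo the monomials of degree greater than $c$. By a theorem of Magnus \cite[Chapter 5]{MKS}, the map $a\mapsto1+a$ defines an embedding $\mu$ of $N(A)$ in the group of units of this ring. The ring has additive rank at most $(|A|+1)^c$, and the image of a word of length $\ell\geq 1$ has coefficients of absolute value at most $\ell^c$. So $\mu$ can be evaluated on expressions in polynomial time, by repeated squaring.

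\begin{lemma}\label{le:closure}
Let $\Gamma$ be a nilpotent group of class at most $c$ generated by $S$, and let $Y\subseteq\Gamma$. Then $\langle Y\rangle_\Gamma$ is generated by the set $Y^*$ of left-normed commutators $[y,s_1,\ldots,s_j]$ with $y\in Y$, $s_i\in S^{\pm1}$ and $0\le j<c$.
\end{lemma}

\begin{proof}
Clearly $Y\subseteq Y^*\subseteq\langle Y\rangle_\Gamma$. For $z\in Y^*$ and $s\in S^{\pm1}$ we have $s^{-1}zs=z[z,s]$, where $[z,s]$ is trivial or lies in $Y^*$. So $\langle Y^*\rangle$ is normal.
\end{proof}

\begin{theorem}\label{th:uniform}
For fixed $c$ the following can be done in polynomial time. Given finite presentations $H=\langle X\mid Q\rangle$ and $G=\langle A\mid R\rangle$ in the variety of nilpotent groups of class at most $c$, and homomorphisms $\phi,\psi:H\to G$ specified by expressions for the images of $X$, find expressions that generate $E(\phi,\psi)$.
\end{theorem}

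\begin{proof}
The equalizer in $H$ is the image of the equalizer of the composite maps $N(X)\to G$, so we may assume $H=N(X)$. We remove the relators of $G$ by turning them into pairs $(r,1)$, as in Proposition \ref{pr:Mihailova}. Let $R^*\subseteq N(A)$ be as in Lemma \ref{le:closure}, and let $X'=X\cup\{y_r\mid r\in R^*\}$. Define $\Phi,\Psi:N(X')\to N(A)$ by the given expressions on $X$ and by $\Phi(y_r)=r$, $\Psi(y_r)=1$. Erasing the letters $y_r$ maps $E(\Phi,\Psi)$ into $E(\phi,\psi)$. This map is onto: if $w\in E(\phi,\psi)$, then $\Phi(w)^{-1}\Psi(w)\in\langle R^*\rangle$ equals $\Phi(y)$ for some word $y$ in the letters $y_r$, and $wy\in E(\Phi,\Psi)$. So it suffices to generate $E(\Phi,\Psi)$.

Put $D(w)=\mu\Phi(w)-\mu\Psi(w)$, and let $E_k$ be the set of $w$ for which $D(w)$ has no terms of degree at most $k$. Then $E_0=N(X')$ and $E_c=E(\Phi,\Psi)$. The identity
\[
D(uv)=D(u)\cdot\mu\Phi(v)+\mu\Psi(u)\cdot D(v)
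\]
shows, for $k=1,\ldots,c$ in turn, that the degree $k$ part of $D$ is a homomorphism $\delta:E_{k-1}\to\MZ^{|A|^k}$ with kernel $E_k$.

Given generators $s_1,\ldots,s_m$ of $E_{k-1}$, compute a basis of the group of integer solutions of $\sum e_i\delta(s_i)=0$; this takes polynomial time \cite{KB}. Let $Y$ consist of the products $s_1^{e_1}\cdots s_m^{e_m}$ for $e$ in this basis, and of all $[s_i,s_j]$. Modulo the commutator subgroup every element of $E_{k-1}$ has the form $s_1^{e_1}\cdots s_m^{e_m}$, so $E_k$ is the normal closure of $Y$ in $E_{k-1}$. By Lemma \ref{le:closure} it is generated by $Y^*$. Each of the $c$ rounds takes time polynomial in the size of the input and of the previous list of expressions, and $c$ is fixed.
\end{proof}

\begin{remark}
A presentation in a class $c'<c$ becomes one in class $c$ once the left-normed commutators of weight $c'+1$ in the generators are added. So Theorem \ref{th:uniform} gives \cite[Theorem 5.6]{MNU}, and its case $Q=\varnothing$ gives \cite[Theorem 5.7]{MNU}. It also solves $\KPCP$ in polynomial time with $n$ and $G$ in the input. Indeed, whether $\phi(s)=1$ for a generator $s$ of the equalizer is decided by applying the theorem to the maps $x\mapsto\phi(s)$ and $x\mapsto1$ on an infinite cyclic group.
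\end{remark}

\end{document}
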